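\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\core}{core}
\newcommand{\Gd}{\widehat\Gamma_d}
\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}
\newcommand{\Strings}{\textup{\textsc{Strings}}}
\newcommand{\Glue}{\textup{\textsc{Glue}}}
\newcommand{\Aux}{\textup{\textsc{Auxiliary}}}

\title{A Short Proof of the $n^{O(\log n)}$ Bound for Graph Isomorphism\\ via Two-Sided Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

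\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi and JafariRaviz recently proved that isomorphism of $n$-vertex graphs of maximum degree $d$ can be tested deterministically in time $n^{O(\log d)}$, and hence in time $n^{O(\log n)}$ for all graphs. We give a much shorter proof. It also covers string isomorphism, and it produces an isomorphism together with generators of the automorphism group. We keep their constant-size local tests and their way of charging recursive calls, and we make two main changes. First, a breadth-first search turns the outcome of the tests directly into one kind of auxiliary problem, the isomorphism of two $q\times\lfloor q/2\rfloor$ matrices. No coherent configuration, Design Lemma, or Split-or-Johnson step is needed. Second, we solve that problem by a recursion that treats rows and columns alike and always attacks the smaller of two large symmetric actions. When only one side remains, a lemma on three-cycles of blocks and one more use of the same recursion replace their normal form for the group and their algorithms for its solvable quotients.
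\end{abstract}

\section{Introduction}

Two graphs $X$ and $Y$ are isomorphic if some bijection $\pi\colon V(X)\to V(Y)$ carries the edge set of $X$ onto that of $Y$. No polynomial-time test is known. The best worst-case bounds descend from the method of Luks~\cite{Luks82}, which stores all relabelings that are still possible as a coset of a permutation group and shrinks this coset recursively. The method becomes slow when the group acts on many objects as the alternating or symmetric group. Babai~\cite{Babai16} overcame this obstacle, and Helfgott's analysis~\cite{H} bounds the resulting running time on $n$ vertices by $\exp(O((\log n)^3))$. For maximum degree $d$, Grohe, Neuen, and Schweitzer~\cite{GNS} obtained $n^{O((\log d)^c)}$ with a constant $c$.

Hajiaghayi and JafariRaviz~\cite{HJ} have now improved both bounds, to
\[
 n^{O(\log n)}\qquad\text{and}\qquad n^{O(\log d)} .
\]
Theirs is the only proof we know of. It uses much of Babai's combinatorial machinery and adds a long group-theoretic analysis of very large alternating actions. This paper proves the same bounds without either part.

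\subsection{Main result}

The three statements below are those of~\cite{HJ}. All implied constants are absolute.

\begin{theorem}[Graphs of maximum degree $d$]\label{thm:graphs}
Isomorphism of two $n$-vertex graphs of maximum degree at most $d$ can be decided deterministically in time $\exp(O(\log(n+2)\log(d+2)))$. In the same time one obtains an isomorphism, if there is one, and generators of the automorphism group of the first graph.
\end{theorem}

The choice $d=n$ covers every graph.

\begin{corollary}[Graph isomorphism]
For arbitrary $n$-vertex graphs, the same tasks take deterministic time $\exp(O((\log(n+2))^2))$.
\end{corollary}

A \emph{string} is a coloring of a finite set of positions. Given strings $x,y$ and a permutation group $G$ on the positions, \emph{string isomorphism} is the task of finding the elements of $G$ that carry $x$ to $y$. Write $\Gd$ for the class of finite groups in which every composition factor embeds in $\Sym(d)$. Subgroups and quotients of such groups again lie in $\Gd$ \cite[Lemma~2.4]{GNS}.

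\begin{theorem}[String isomorphism]\label{thm:strings}
For $d\ge2$ and a group in $\Gd$ given by generators, string isomorphism on $N$ positions can be solved deterministically in time $\exp(O(\log(N+2)\log(d+2)))$, plus a polynomial in the input length. The output is either the empty set, or one solution together with generators of the stabilizer of $x$.
\end{theorem}

Besides basic permutation-group theory and algorithms, the proof quotes four results. One is the description of large primitive groups in $\Gd$ (Theorem~\ref{thm:primitive}), and one is an order bound stated with it. The other two are standard consequences of the classification of finite simple groups. The outer automorphism group of a finite simple group is solvable (Schreier's conjecture, \cite[p.~133]{DM}), and a finite $6$-transitive group contains the alternating group \cite[Section~5]{Cameron}. No statement of~\cite{HJ} is assumed.

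\subsection{Relation to previous work}

Orbit-by-orbit processing, enumeration of primitive quotients, and the reduction from graphs to strings are due to Luks~\cite{Luks82}. Babai and Luks~\cite{BL83} made the cost of that reduction independent of the degree. Section~\ref{sec:tests} is a version of Babai's local certificates~\cite{Babai16}. Our splitting lemma does the work of his Design Lemma and of the first step of his Split-or-Johnson routine.

The closest work is~\cite{HJ}, and several ideas come from it. That paper introduced tests of constant size, paid for them by a logarithmic bound on chains of alternating quotients, and observed that the calls of one test have disjoint domains. It also introduced the potential on an inherited tower of partitions, and the plan of solving a bipartite auxiliary problem exactly. Our use of a commutator to obtain a three-cycle of blocks, and the slots in Section~\ref{sec:graphs}, follow it as well.

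The following parts of~\cite{HJ} have no counterpart here: coherent configurations and the case analysis that aggregates certificates; the classification of subgroups of small index and the embedding of auxiliary problems in the current domain; the row normal form, with its transposition and promotion; and the algorithms for solvable radicals and implicit coset actions. Our proof of the chain bound also needs no separate treatment of Johnson, product, or diagonal actions.

The gluing problem of Section~\ref{sec:wide} is a form of the multiple-coset isomorphism problem of Wiebking~\cite{Wiebking}. It is related to the hypergraph algorithms of Miller~\cite{Miller} and Neuen~\cite{Neuen}. The exponents in those papers are too large for our purpose. Expressing the equality of two permutations by an identity matrix is the usual way to reduce coset intersection to string isomorphism~\cite{Luks93}.

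\paragraph{Organization.}
Section~\ref{sec:approach} sketches the argument, and Section~\ref{sec:model} sets up the recursion. Section~\ref{sec:tests} treats the local tests and the splitting lemma. The algorithm is in Section~\ref{sec:algorithm}, and its analysis in Section~\ref{sec:time} proves Theorem~\ref{thm:strings}. Section~\ref{sec:graphs} deduces Theorem~\ref{thm:graphs}. Appendix~\ref{app:groups} proves two lemmas about groups.

\section{Our approach and techniques}\label{sec:approach}

We work with matrices, under a group that permutes rows and columns. A string is a matrix with one column. The hard case is a \emph{giant}: an action on $q$ labels that induces $\Alt(q)$ or $\Sym(q)$. We aim to replace the group by $q^{O(1)}$ cosets whose actions on the labels involve no alternating group of degree above $q/2$.

\paragraph{Tests on eight labels.}
For every set of eight labels we check the part of the matrix on which permutations of these labels can be seen. Each recursive call made for this purpose has lost a visible quotient $\Alt(8)$, and this can happen only $O(\log n)$ times in succession. The tests color the $8$-tuples of labels. If most labels form a monochromatic set, the tests supply automorphisms that permute this set almost freely. Otherwise we obtain a $q\times\lfloor q/2\rfloor$ matrix with few identical rows, and its isomorphisms give the cosets we want.

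\paragraph{Two sides break the circle.}
Let $M(q)$ be the time needed for such auxiliary matrices. The argument so far solves string isomorphism in time $n^{O(\log d)}M(d)$. It remains to prove
\begin{equation}\label{eq:recurrence}
 M(n)\le n^{O(\log n)}M(n^{2/3}).
\end{equation}
Only giants of degree above $n^{2/3}$ stand in the way. Suppose that the rows and the columns both carry one, of degrees $q\le q'$. We attack the smaller giant. Its auxiliary matrix has sides $q$ and $\lfloor q/2\rfloor$, so it is simpler than the present instance and can join the same recursion.

\paragraph{When one side is left.}
The remaining case is a string cut into $q>n^{2/3}$ blocks of size below $n^{1/3}$. We describe every block by a coset of permutations of one fixed block. Blocks with the same description can be cycled by automorphisms. If no description is shared by a majority, we must match up two lists of cosets. This is again a matrix problem, with fewer than $n^{1/3}$ columns. We solve it by working on the columns only, so all its auxiliary problems are small.

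\paragraph{The running-time analysis.}
One potential of size $O(\log n\log d)$ pays for every recursive call. It yields~\eqref{eq:recurrence}, and summing a geometric series gives $M(n)=n^{O(\log n)}$.

\section{Matrices, partitions, and allowed relabelings}\label{sec:model}

Logarithms are binary and permutations act on the right. A group is stored by generators, and a coset by generators and one element. Polynomial time suffices to compute orders, orbits, minimal block systems, and kernels and preimages under an explicit action. It also suffices to find the elements of a coset that take prescribed values on a list of points~\cite{Seress}.

A \emph{section} of a group is a quotient of a subgroup. The \emph{width} $w(G)$ is the largest $m\ge5$ for which $\Alt(m)$ is a section of $G$, and is $4$ if there is none. Simplicity of $\Alt(m)$ gives $w(G)=\max\{w(N),w(G/N)\}$ for $N\triangleleft G$. Comparing orders gives $w(\Sym(m))=\max\{m,4\}$. So for $d\ge4$ the groups in $\Gd$ have width at most $d$. The width of a coset is the width of its group.

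\subsection{Exact answers and sweeps}

Fix $6\le d\le n$ and sets $\hU,\hV$ of at most $n$ points each. A \emph{matrix} is a coloring of $\hU\times\hV$. A \emph{call} consists of two matrices $x,y$, a coset $G\tau\subseteq\Sym(\hU)\times\Sym(\hV)$ with $G\in\Gd$, and two $G$-orbits $U\subseteq\hU$ and $V\subseteq\hV$. These orbits are its \emph{sides}, and $|U||V|$ is its \emph{area}. The call must return
\[
 \Iso(x,y)=\{g\in G\tau: x(\omega)=y(\omega^g)\text{ for all }\omega\in U\times V\}.
\]
Replacing $y(\omega)$ by $y(\omega^\tau)$, we may assume $\tau=1$. The answer is then empty or a coset of $\Aut(x)=\Iso(x,x)$. The group always keeps its action on all of $\hU$ and $\hV$. Whenever new matrices are created, we rename their colors jointly by small integers.

Let $C$ be a coset of a group $H$, and let $Z$ be a union of products of two $H$-orbits. To \emph{sweep $Z$ under $C$}, choose a product of two orbits of the current group in the unswept part of $Z$, make that call, replace the coset by the answer, and repeat. This finds the elements of $C$ that carry $x$ to $y$ on $Z$. The areas of the calls sum to at most $|Z|$.

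Suppose that an answer equals $\bigcup_jFC_j$, for a known group $F\le\Aut(x)$ and known nonempty cosets $C_j$. Then $\Aut(x)$ is generated by $F$, the groups of the $C_j$, and the quotients of their representatives. We call this \emph{merging}.

\subsection{Towers of partitions}

Each side $U$ of a call carries a \emph{tower}, a strictly refining chain of $G$-invariant partitions from $\{U\}$ to the singletons. Two consecutive partitions form a \emph{level}. The group of the level is the group that the stabilizer of a coarse block induces on the fine blocks inside it. The degree and width of the level are those of this group. The degrees multiply to $|U|$.

The towers of a root call have no intermediate partitions. With one exception, stated in Section~\ref{sec:procedures}, a child call has a subgroup of $G$ as its group and subsets of $U,V$ as its sides. It inherits the restricted partitions, with repetitions deleted. Each of its level groups is a section of the corresponding level group of the parent. Every call begins by subdividing the top level of each tower until the top group is primitive.

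\subsection{Structural facts}

\begin{theorem}[Grohe, Neuen, and Schweitzer]\label{thm:primitive}
There is a constant $c$ with the following property. Let $d\ge6$, and let $P\in\Gd$ be primitive of degree $b$ with $|P|>b^{c\log d}$. Then, for some $q\le d$, $1\le t\le q/2$, and $r\ge1$,
\[
 \Alt(q)^r\le P\le\Sym(q)\wr\Sym(r),
\]
acting on the $r$-tuples of $t$-subsets of $q$ labels. In polynomial time one can compute the socle $\Alt(q)^r$ and a tower for it with $r$ levels. If $r=1$, one can also compute the action on the labels.
\end{theorem}

See \cite[Lemmas~3.7, 3.9, 4.4 and Theorem~3.13]{GNS}. For $d\ge6$, a permutation group of degree $r$ in $\Gd$ has order at most $d^{r-1}$ \cite[Lemma~2.2]{BCP}. So the socle has index at most $2^rd^{r-1}$ in $P$. If $q<16$, then $|P|\le(15!\,d)^{\log b}$. We enlarge $c$ so that $q\ge16$ always holds.

\begin{lemma}[Intersections]\label{lem:intersect}
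Let $\psi$ map a group $A$ onto a nonabelian simple group $S$. If $K_1,\dots,K_j\triangleleft A$ and no $K_i$ lies in $\ker\psi$, then $\psi(K_1\cap\dots\cap K_j)=S$.
\end{lemma}

\begin{proof}
Each $K_i$ maps onto $S$. Since $[K_1,K_2]\le K_1\cap K_2$ and $[S,S]=S$, so does $K_1\cap K_2$. Now use induction.
\end{proof}

Let $G$ act on a set containing $u$. A \emph{cut at $u$} is a pair $(H,N)$ with $N\triangleleft H\le G$ and $H/N\cong\Alt(8)$, such that $N$ contains the kernel of $H$ on the orbit $u^H$. Let $\sigma(G,u)$ be the largest number of cuts at $u$ that form a chain
\[
 G\ge H_1>N_1\ge H_2>N_2\ge\cdots .
\]
This number is constant on each $G$-orbit, and it cannot grow when $G$ is replaced by a subgroup. Every cut satisfies $\sigma(N,u)<\sigma(H,u)$. The algorithm never computes $\sigma$.

Appendix~\ref{app:groups} proves the next two lemmas.

\begin{lemma}[Chains of cuts]\label{lem:cuts}
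The number $\sigma(G,u)$ depends only on the group induced on $u^G$.
\begin{enumerate}[label=(\roman*)]
\item $\sigma(G,u)\le4\log|u^G|$.
\item If $G$ induces a giant on a system of $q$ blocks of $u^G$, and $5\le m\le q$, then $\sigma(G,u)$ is at least the value of $\sigma$ for $\Sym(m)$ on $m$ points.
\end{enumerate}
\end{lemma}

\begin{lemma}[Three-cycles of blocks]\label{lem:cycles}
Let $G$ act on a set $U$ and induce a giant on a partition of $U$ into $q$ blocks of size $m$, where $q\ge2m+7$. Let $B_0,B_i$ be distinct blocks. Suppose that $g_1,g_2,g_3\in G$ fix $B_0$ pointwise and send $B_i$ to three distinct blocks. Then some element of $G$ acts on $U$ as the product of the cycles $(u^{g_1},u^{g_2},u^{g_3})$ over $u\in B_i$.
\end{lemma}

\section{Local tests on eight labels}\label{sec:tests}

In this section $\Gamma$ is a set of $q$ labels, with $16\le q\le d$.

\begin{lemma}[Local tests]\label{lem:tests}
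Consider a call together with an explicit action of its group $G$ on $\Gamma$. One can compute colorings $\chi_x,\chi_y$ of the injective $8$-tuples of labels with two properties.
\begin{enumerate}[label=(\roman*)]
\item Every element of $\Iso(x,y)$ carries $\chi_x$ to $\chi_y$, and $\Aut(x)$ preserves $\chi_x$.
\item If all orderings of an $8$-set $T$ have the same color in $\chi_x$, one also obtains a subgroup of $\Aut(x)$ that preserves $T$ and induces $\Alt(T)$ on it.
\end{enumerate}
This takes polynomial work and child calls of total area $q^{O(1)}|U||V|$. Each child has a smaller value of $\sigma$ than its parent on at least one side.
\end{lemma}

\begin{proof}
A \emph{test} is a pair $p=(z,T)$, where $z$ is $x$ or $y$ and $T$ is an $8$-subset of $\Gamma$. It has a \emph{window} $Z(p)\subseteq U\times V$, initially empty. For tests $p=(z,T)$ and $p'=(z',T')$ we maintain
\[
 I(p,p')=\{g\in G: T^g=T',\ z(\omega)=z'(\omega^g)\text{ for all }\omega\in Z(p)\},
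\]
and we keep the invariant that every $g\in I(p,p')$ maps $Z(p)$ onto $Z(p')$. The invariant makes these sets closed under composition and inversion. In particular, $I(p,p)$ is a group, and each element of $I(p,p')$ conjugates it onto $I(p',p')$.

Call $p$ \emph{full} if $I(p,p)$ induces $\Sym(T)$ on $T$. In that case let $A\le I(p,p)$ consist of the elements that are even on $T$, and let $N\le A$ consist of those that fix $T$ pointwise. A point $u$ of $U$ or $V$ is \emph{exposed} if $(A,N)$ is a cut at $u$. In one round, every full test adds to its window all cells that have an exposed coordinate. This rule commutes with conjugation, so the old $I(p,p')$ maps the new $Z(p)$ onto the new $Z(p')$. The new $I(p,p')$ is a subset of the old one, so the invariant persists. We stop when no window grows, which takes at most $|U||V|+1$ rounds.

To update $I(p,p')$, split it according to the induced bijection $T\to T'$. Each nonempty part is a coset of $N$. Sweep the newly added cells under each part, and merge. The added cells form a union of products of two $N$-orbits, because exposure is constant on $A$-orbits and $A$ only shrinks. Every added cell has an exposed coordinate $u$, and $\sigma(N,u)<\sigma(A,u)\le\sigma(G,u)$. So every child has a smaller $\sigma$ on one side. For a fixed pair of tests and a fixed bijection, different rounds sweep disjoint sets. The total area is therefore at most $8!\cdot4\binom q8^2|U||V|$.

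Give orderings $t$ of $p=(z,T)$ and $t'$ of $p'=(z',T')$ the same color when some element of the final $I(p,p')$ maps $t$ to $t'$. This is an equivalence relation. An isomorphism $g$ from $z$ to $z'$ lies in $I((z,T),(z',T^g))$, which proves~(i).

In~(ii), the test $(x,T)$ is full at the end. Let $K$ be the subgroup of $A$ that fixes every unexposed point. It is the intersection of the kernels of $A$ on the unexposed orbits, and none of these kernels lies in $N$. By Lemma~\ref{lem:intersect}, $K$ induces $\Alt(T)$. Both coordinates of a cell outside the window are unexposed, so $K$ fixes that cell. On the window, $K$ preserves $x$. Hence $K\le\Aut(x)$.
\end{proof}

\subsection{From the tests to an auxiliary matrix}

A \emph{splitting matrix} has row set $\Gamma$, has $\lfloor q/2\rfloor$ columns, and has no class of more than $q/2$ identical rows. We regard it up to the order of its columns.

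\begin{lemma}[Splitting]\label{lem:split}
Let $0\le k\le8$. From a coloring $\chi$ of the injective $k$-tuples of $\Gamma$, one can compute in polynomial time either
\begin{enumerate}[label=(\alph*)]
\item a set $D\subseteq\Gamma$ with $|D|>q/2$ whose injective $k$-tuples all have the same color, or
\item a nonempty family of at most $q^k$ splitting matrices.
\end{enumerate}
A permutation of $\Gamma$ that carries $\chi$ to $\chi'$ carries the output for $\chi$ to the output for $\chi'$.
\end{lemma}

\begin{proof}
For $k=0$ return $D=\Gamma$. Let $k\ge1$. For each label $v$, apply induction to the coloring $t\mapsto\chi(v,t)$, where tuples $t$ containing $v$ get a fixed color. If some $v$ gives outcome~(b), return the union of all families so obtained.

Otherwise each $v$ gives a set $D(v)$, whose tuples have one color $\mu(v)$. Draw an arc $v\to w$ whenever $w\notin D(v)$. All out-degrees are below $q/2$. Let $R(v)$ be the set of labels reachable from $v$, including $v$.

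Suppose that $|R(v)|\ge q/2$. Run a breadth-first search from $v$, and let $B$ be the last ball with fewer than $q/2$ labels. Form a matrix with a column for each $u\in B$, padded with constant columns. Its entry $(w,u)$ records whether $w\in B$ and whether $u\to w$. A class of identical rows lies in $B$, or in the out-neighborhood of some $u\in B$, or outside the next ball. Each of these sets has at most $q/2$ labels, so the matrix is splitting. If there are such labels $v$, return the matrices of all of them.

Finally suppose that $|R(v)|<q/2$ for every $v$. Form a matrix with a column for each strong component of size at least two, padded with columns for the empty set. The entry in row $w$ records whether $w$ belongs to the set of that column, together with the pair $(\mu(w),|R(w)|)$. If this matrix is splitting, return it.

If not, return its unique class $D$ of more than $q/2$ identical rows. Strong components have fewer than $q/2$ labels, so each member of $D$ is a strong component by itself. An arc $v\to w$ between distinct members of $D$ would give $R(w)\subseteq R(v)$. These sets have equal size, so $v\in R(w)$, a contradiction. Hence $D\setminus\{v\}\subseteq D(v)$ for every $v\in D$. An injective tuple $(v,t)$ from $D$ thus has color $\mu(v)$, and $\mu$ is constant on $D$.

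No step makes an arbitrary choice, which gives the last assertion.
\end{proof}

The \emph{auxiliary problem of size $q$} takes two matrices with row set $\Gamma$ and $\lfloor q/2\rfloor$ columns. It asks for all permutations of $\Gamma$ that carry the first to the second, up to the order of the columns. For splitting matrices, the answer is empty or has width at most $q/2$. Indeed, the automorphisms that fix every column only permute identical rows, and the quotient by them acts faithfully on the columns.

\section{The algorithm}\label{sec:algorithm}

We describe two steps that answer a call exactly, given exact answers to the problems they create. We then assemble them into three procedures.

\subsection{The standard step}

This step works on a side with more than one point. By symmetry we call it $U$. Let $P$ be its primitive top group and $b$ the degree of $P$. Theorem~\ref{thm:primitive} leaves three cases.

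\paragraph{Small case: $|P|\le b^{c\log d}$.}
Sweep $U\times V$ under each coset of the kernel of $G\to P$, and merge.

\paragraph{Product case: $r\ge2$.}
Sweep $U\times V$ under each coset of the preimage of the socle, and merge. In the tower passed to the children, the $r$ levels of the socle replace the top level.

\paragraph{Giant case: $r=1$.}
Now $G$ acts as a giant on a set $\Gamma$ of $q\le\min\{b,d\}$ labels, and its image there is isomorphic to $P$. Call a coset in $G$ \emph{narrow} if its image in $\Sym(\Gamma)$ has width at most $q/2$. We will find a group $F\le\Aut(x)$ and $q^{O(1)}$ narrow cosets $C_j$ with
\begin{equation}\label{eq:cover}
 \Iso(x,y)\subseteq\bigcup_jFC_j .
\end{equation}
We then sweep $U\times V$ under each $C_j$ and merge the results with $F$.

\begin{lemma}[A large symmetric set]\label{lem:large}
Let $D,D'\subseteq\Gamma$ with $|D|=|D'|>q/2$. Suppose that every isomorphism maps $D$ onto $D'$, and that $F\le\Aut(x)$ preserves $D$ and induces at least $\Alt(D)$ on it. Then~\eqref{eq:cover} holds with at most two narrow cosets, computable in polynomial time.
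\end{lemma}

\begin{proof}
Fix two bijections $D\to D'$ that differ by a transposition. Let $C_1$ and $C_2$ consist of the group elements that induce them. Multiplying an isomorphism on the left by a suitable element of $F$ puts it in $C_1\cup C_2$. The group of a nonempty $C_j$ fixes $D$ pointwise, so it moves fewer than $q/2$ labels.
\end{proof}

Run the local tests, and apply Lemma~\ref{lem:split} to $\chi_x$ and $\chi_y$. If the outcomes are of different kinds, or are sets of different sizes, there is no isomorphism.

Suppose that the outcomes are sets $D,D'$. Let $F$ be generated by the groups of Lemma~\ref{lem:tests}(ii) for all $8$-sets $T\subseteq D$. It preserves $D$, and every isomorphism maps $D$ onto $D'$, by Lemmas~\ref{lem:tests}(i) and~\ref{lem:split}. Two injective $6$-tuples from $D$ that differ in one position lie in a common $T$, and $\Alt(T)$ maps one to the other. Such changes connect all injective $6$-tuples from $D$. So $F$ is $6$-transitive on $D$ and induces at least $\Alt(D)$. Apply Lemma~\ref{lem:large}.

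Suppose that the outcomes are families. Fix one matrix in the family of $x$, and solve the auxiliary problem against each matrix in the family of $y$. Every isomorphism induces a permutation in one of the answers. So the preimages of the answers in $G$ are narrow cosets that satisfy~\eqref{eq:cover} with $F=1$. They are easy to compute, because the image of $G$ is $\Alt(\Gamma)$ or $\Sym(\Gamma)$.

\subsection{The wide step}\label{sec:wide}

This step replaces the giant case in the following situation. The side $V$ is a single point, so that $x,y$ are strings on $U$. The labels are the top blocks $B_i$, $i\in\Gamma$, themselves. Their common size $m$ satisfies $q\ge2m+7$.

The step creates problems of a new kind. Let $Y$ act on a product $\Lambda\times B$ and permute the blocks $\{i\}\times B$. Call $Y$ \emph{block-closed} if it contains every permutation that agrees on each block with some member of $Y$. The \emph{gluing problem} takes a coset of such a group, consisting of maps that permute the blocks. It asks for the members of the form $(i,\beta)\mapsto(i^\pi,\beta^h)$, with $\pi\in\Sym(\Lambda)$ and $h\in\Sym(B)$.

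Fix a label $0$, and treat the $q$ cosets of its stabilizer $G_0$ separately. After shifting $y$, we are looking for the isomorphisms in $G_0$. For $z,z'\in\{x,y\}$ and labels $i,j\ne0$, one sweep of $B_i\times V$ computes
\[
 J(z,i;z',j)=\{g\in G_0: i^g=j,\ z(u)=z'(u^g)\text{ for all }u\in B_i\}.
\]
Let $\bar J(z,i;z',j)$ be the set of restrictions of these elements to $B_0$. Both families of sets are closed under composition and inversion. Call $i$ and $j$ \emph{twins} in $z$ if $\bar J(z,i;z,j)$ contains the identity. This is an equivalence relation, and isomorphisms in $G_0$ respect it.

\paragraph{Some twin class $D$ of $x$ has more than $q/2$ labels.}
Unless $y$ has a twin class $D'$ of the same size, there is no isomorphism. Fix $i\in D$. For each $j\in D\setminus\{i\}$, choose $g_j\in J(x,i;x,j)$ that fixes $B_0$ pointwise. For distinct $j,l\in D\setminus\{i\}$, apply Lemma~\ref{lem:cycles} to $1,g_j,g_l$. The resulting element preserves $x$ and induces the cycle $(i,j,l)$ on the labels. We can compute it, since we know its action on $U$. These elements generate a group $F$ that induces $\Alt(D)$. Apply Lemma~\ref{lem:large} inside $G_0$.

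\paragraph{No twin class of $x$ is that large.}
Put $\Lambda=\Gamma\setminus\{0\}$. Consider the permutations of $\Lambda\times B_0$ that send each block $\{i\}\times B_0$ to some block $\{j\}\times B_0$ by a member of $\bar J(x,i;y,j)$. If there are any, they form a coset of a block-closed group. One member is found by matching blocks whose set $\bar J$ is nonempty. The group is generated by the groups $\bar J(x,i;x,i)$ on single blocks, together with one exchange of blocks $i,j$ for each nonempty $\bar J(x,i;x,j)$. Gluing this coset yields
\[
 \{(\pi,h): h\in\bar J(x,i;y,i^\pi)\text{ for all }i\in\Lambda\}.
\]
Every isomorphism in $G_0$ induces one of these pairs. If the set is nonempty, it is a coset of the group defined in the same way with $y=x$. In that group, the pairs with $h=1$ preserve every twin class, and the quotient by them embeds in $\Sym(m)$. So its width is at most $q/2$. The elements of $G_0$ that induce one of the permutations $\pi$ therefore form the empty set or a narrow coset, and they include all isomorphisms in $G_0$.

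\medskip
In both cases we finish by sweeping $U\times V$ under the narrow cosets and merging.

\subsection{The three procedures}\label{sec:procedures}

Each procedure starts by sweeping its whole matrix. A call whose sides are both single points is answered by comparing two entries.

\paragraph{\Strings.}
Here $\hV$ is a single point. Every call with $|U|>1$ performs the standard step on $U$ and passes its auxiliary problems to \Aux.

\paragraph{\Glue.}
Given a coset $C$ on $\Lambda\times B$ with $|\Lambda||B|\le n$, put $\hU=\Lambda\times B$, $\hV=B$, and $d=n$. Let both matrices have entry $1$ at the cells $((i,\beta),\beta)$ and entry $0$ elsewhere. Their isomorphisms in $C\times\Sym(B)$ are exactly the solutions of the gluing problem. Every call with $|V|>1$ performs the standard step \emph{on $V$} and passes its auxiliary problems to \Aux. These have size at most $|B|$. The remaining calls are answered as follows, without children.

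\begin{lemma}[A single column]\label{lem:column}
A call of \Glue\ with $|V|=1$ can be answered with polynomial work and one run of \Strings, on at most $n$ positions and with parameter $d=\max\{6,|B|\}$.
\end{lemma}

\begin{proof}
Let $G$ be the group of a call, and let $Y\triangleleft G$ be its kernel on $\hV$. We first show that $Y$ is block-closed. This holds at the start. Sweeps and standard steps on $V$ define their subgroups by conditions of only two kinds. Some concern the action on $\hV$, and all of $Y$ satisfies them. The others have the form $z(u,v)=z(u^g,v^g)$. For $g\in Y$, such a condition restricts only the image of the single point $u$, so imposing it keeps the group block-closed.

Now let $V=\{v\}$, and let $X,X'\subseteq U$ be the positions of the ones in column $v$ of $x$ and $y$. Both matrices arise from the original one by maps that permute the blocks. So $X$ and $X'$ have at most one point in each block. The \emph{profile} of such a set gives its number of points in each $Y$-orbit.

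We claim that a bijection $f$ between two such sets extends to an element of $Y$ whenever $f(u)\in u^Y$ for all $u$. On the block of each $u$, use an element of $Y$ that sends $u$ to $f(u)$. These blocks have distinct images, each within its own $Y$-orbit of blocks. So the remaining blocks can also be matched within $Y$-orbits and moved by elements of $Y$. The resulting permutation lies in $Y$, because $Y$ is block-closed. Once we know that an extension exists, we can find one in polynomial time.

The group $G$ permutes the $Y$-orbits in $U$ through $G/Y$, which embeds in $\Sym(B)$. So \Strings\ finds the elements of $G$ that carry the profile of $X$ to that of $X'$. If there are none, the answer is empty. Otherwise they form a coset $Kg$. By the claim, we can multiply $g$ by an element of $Y$ so that it maps $X$ to $X'$. In the same way we correct each generator of $K$ so that it stabilizes $X$. The stabilizer of $X$ in $G$ lies in $K$, so it is generated by the corrected generators and the stabilizer of $X$ in $Y$. The latter is generated by the pointwise stabilizer of $X$ in $Y$ and by extensions of the transpositions of $X$ within $Y$-orbits.
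\end{proof}

\paragraph{\Aux.}
Consider an auxiliary problem of size $n$. Below a fixed size we use brute force. Above it we may assume
\[
 \binom{\lceil n^{2/3}\rceil}{2}>n,\qquad n^{2/3}\ge2n^{1/3}+7,\qquad n^{1/3}\ge6 .
\]
Put $d=n$, start with the group $\Sym(\hU)\times\Sym(\hV)$, and project the final answer to the rows. Call a side \emph{wide} if its top group falls in the giant case with $q>n^{2/3}$. By the first inequality, the labels of a wide side are its top blocks. These blocks have fewer than $n^{1/3}$ points. A call of area greater than one uses the first of the following rules that applies.
\begin{enumerate}
\item Some side has more than one point and is not wide. Perform the standard step on it. Its auxiliary problems have size at most $n^{2/3}$. Solve them by new runs of \Aux.
\item Both sides are wide. Perform the standard step on a side with the smaller number $q$ of labels. Make each of its auxiliary problems a \emph{child call in the present recursion}, with the same $n$ and $d$. This child has the group $\Sym(q)\times\Sym(\lfloor q/2\rfloor)$ and two one-level towers.
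\item One side is wide and the other is a point. Perform the wide step, and pass its gluing problems to \Glue.
\end{enumerate}
A run of size $n$ thus starts new runs of \Aux\ only on sizes at most $n^{2/3}$, whether directly or through \Glue\ and \Strings. Every step is exact, so it remains to bound the number of calls.

\section{Running time}\label{sec:time}

\subsection{The potential}

Let a side $U$ of a call have levels of degrees $b_i\ge2$ and widths $w_i$. For any $u\in U$, put
\[
 \Phi(U)=\sigma(G,u)\log d+\sum_i(2\log b_i-1)\log(dw_i).
\]
The potential of the call is $\Phi=\Phi(U)+\Phi(V)$. We have $w_i\le d$ and $\prod_ib_i\le n$, so Lemma~\ref{lem:cuts}(i) gives
\begin{equation}\label{eq:potential}
 0\le\Phi\le16\log n\log d .
\end{equation}
No term grows when a child inherits a tower. Subdividing a level into $r$ levels lowers $\Phi$ by at least $(r-1)\log d$, since the degrees multiply and the widths do not grow.

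\subsection{Charging the recursive calls}

\begin{lemma}\label{lem:charge}
There is an absolute constant $a\ge1$ such that every call with children, in each of the three procedures, has a number $\Delta\ge1$ with the following properties. Each child has potential at most $\Phi-\Delta$, and the areas of the children sum to at most $2^{a\Delta}|U||V|$.
\end{lemma}

\begin{proof}
We verify this table.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Step & $\Delta$ & Total area divided by $|U||V|$\\
\midrule
Small case & $\log b\log d$ & at most $b^{c\log d}$\\
Product case & $(r-1)\log d$ & at most $2^rd^{r-1}\le d^{2(r-1)}$\\
Giant case or wide step & $\log q$ & at most $q^{O(1)}$\\
\bottomrule
\end{tabular}
\end{center}
The last column counts sweeps, together with the calls of Lemma~\ref{lem:tests} and the at most $q^8$ auxiliary children of rule~2. An auxiliary child has area $q\lfloor q/2\rfloor\le|U||V|$.

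In the small case the top level disappears, which saves at least $(2\log b-1)\log d\ge\log b\log d$. In the product case it is subdivided into $r$ levels. The last line involves four kinds of children. Recall that $q\le\min\{b,d\}$.
\begin{itemize}
\item A child made by the local tests has a smaller $\sigma$ on one side. This saves at least $\log d$.
\item Under a narrow coset, the top level disappears or its width falls from $q$ to at most $q/2$. This saves at least $2\log b-1\ge\log q$.
\item A child that computes a set $J$ lies inside one top block. The top level disappears, which saves at least $\log d$.
\item Consider an auxiliary child of rule~2, where the parent's giants have degrees $q\le q'$. Put $f(m)=(2\log m-1)\log(dm)$. The levels of the child contribute $f(q)+f(\lfloor q/2\rfloor)$, while the two top levels of the parent contribute $f(q)+f(q')$. The difference is at least $2\log d$. By Lemma~\ref{lem:cuts}(ii), neither value of $\sigma$ has grown.\qedhere
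\end{itemize}
\end{proof}

It follows that the recursion tree of a call has at most $|U||V|\,2^{(a+1)\Phi}$ nodes. This is clear for a call without children. Otherwise $\Phi\ge1$, and induction on $\lfloor\Phi\rfloor$ bounds the number of nodes by
\[
 1+2^{a\Delta}|U||V|\,2^{(a+1)(\Phi-\Delta)}
 \le1+\tfrac12|U||V|\,2^{(a+1)\Phi}
 \le|U||V|\,2^{(a+1)\Phi}.
\]
An initial sweep makes at most $n^2$ root calls. By~\eqref{eq:potential}, one run of any of the three procedures therefore has $n^{O(\log d)}$ calls. Each call does $n^{O(\log d)}$ work of its own and starts $n^{O(1)}$ new runs.

\subsection{Proof of Theorem~\ref{thm:strings}}

Let $M(s)\ge1$ be the worst-case time of \Aux\ on sizes at most $s$. Giants in $\Gd$ have at most $d$ labels, so \Strings\ takes time
\begin{equation}\label{eq:strings}
 n^{O(\log d)}M(d).
\end{equation}
Within a run of \Aux\ of size $n$, every gluing problem has $|B|<n^{1/3}$. By Lemma~\ref{lem:column} and~\eqref{eq:strings}, it takes time $n^{O(\log n)}M(n^{2/3})$. The new runs started by rule~1 cost at most $M(n^{2/3})$ each. This proves~\eqref{eq:recurrence}. Hence, for an absolute constant $C$ and $n\ge2$,
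\[
 \log M(n)\le C(\log n)^2\sum_{j\ge0}(4/9)^j+O(1)=O((\log n)^2).
\]
Since $d\le n$, the bound~\eqref{eq:strings} becomes $n^{O(\log d)}$.

Given an instance of Theorem~\ref{thm:strings}, first reduce the generating set and rename the colors, in polynomial time. Put $n=\max\{N,6\}$ and replace $d$ by $\max\{6,\min\{d,N\}\}$. The group still lies in $\Gd$, because every permutation group on $N$ points lies in $\widehat\Gamma_N$. Now run \Strings. \qed

\section{Graphs of maximum degree $d$}\label{sec:graphs}

For completeness we recall the reduction of~\cite{Luks82,BL83}, in the form used in~\cite{HJ}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We may assume $2\le d\le n$. First let $X$ and $Y$ be connected, with chosen roots. Let $I_r$ be the set of root-preserving isomorphisms between the subgraphs induced on the balls of radius $r$. It is empty or a coset of the corresponding automorphism group $A_r$ for $X$. Restriction maps $I_{r+1}$ into $I_r$. We compute these cosets in turn, and show that $A_r\in\Gd$. The case $r=0$ is trivial, and we stop if some $I_r$ is empty.

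Give each vertex of the two balls $d$ \emph{slots}. Put each edge that leaves a ball into its own slot at its inner end. Color an ordered pair of slots by whether both are occupied and, if so, by whether the outer ends are equal, adjacent, or neither. The bijections of slots that lie over a member of $I_r$ form a coset of $\Sym(d)\wr A_r\in\Gd$. Theorem~\ref{thm:strings}, on at most $(nd)^2$ positions, finds those that preserve the colors.

Such a bijection matches occupied slots with occupied slots. Extend the underlying member of $I_r$ by sending the outer end of each slot to the outer end of its image. The equality colors make this a well-defined bijection of the next layers. It respects edges within the new layer by the adjacency colors, and edges between the layers by construction. So it lies in $I_{r+1}$. Conversely, each member of $I_{r+1}$ arises in this way: map the occupied slots as it maps their edges, and match the empty slots at each vertex arbitrarily.

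Extension respects composition. So one solution gives a member of $I_{r+1}$, and generators of the color-preserving group give generators of $A_{r+1}$. In particular, $A_{r+1}$ is a section of $\Sym(d)\wr A_r$ and lies in $\Gd$.

After fewer than $n$ layers we have all rooted isomorphisms. Trying every root in $Y$ and merging gives all isomorphisms. For general graphs, do this for every pair of components and match isomorphic components. The group $\Aut(X)$ is generated by the automorphisms of its components and one exchange for each pair of isomorphic components. In total we solve polynomially many string problems on at most $n^4$ positions, with groups in $\Gd$.
\end{proof}

\medskip
\noindent\textbf{AI Use Statement.} An AI system produced the arguments and the text of this paper. The proof has not been formally verified.

\begin{thebibliography}{99}\small
\bibitem{Babai16} L. Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC 2016}, 684--697. Full version: arXiv:1512.03547.
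\bibitem{BCP} L. Babai, P. J. Cameron, and P. P. P\'alfy. On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra} 79 (1982), 161--168.
\bibitem{BL83} L. Babai and E. M. Luks. Canonical labeling of graphs. In \emph{STOC 1983}, 171--183.
\bibitem{Cameron} P. J. Cameron. Finite permutation groups and finite simple groups. \emph{Bull. London Math. Soc.} 13 (1981), 1--22.
\bibitem{DM} J. D. Dixon and B. Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem{GNS} M. Grohe, D. Neuen, and P. Schweitzer. A faster isomorphism test for graphs of small degree. \emph{SIAM J. Comput.} 52 (2023), FOCS18-1--FOCS18-36. Numbering as in arXiv:1802.04659v3.
\bibitem{HJ} M. Hajiaghayi and M. JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.
\bibitem{H} H. A. Helfgott, J. Bajpai, and D. Dona. Graph isomorphisms in quasi-polynomial time. arXiv:1710.04574, 2017.
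\bibitem{Luks82} E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J. Comput. System Sci.} 25 (1982), 42--65.
\bibitem{Luks93} E. M. Luks. Permutation groups and polynomial-time computation. In \emph{Groups and Computation}, DIMACS Series 11, AMS, 1993, 139--175.
\bibitem{Miller} G. L. Miller. Isomorphism of graphs which are pairwise $k$-separable. \emph{Information and Control} 56 (1983), 21--33.
\bibitem{Neuen} D. Neuen. Hypergraph isomorphism for groups with restricted composition factors. \emph{ACM Trans. Algorithms} 18(3) (2022), 1--50.
\bibitem{Seress} \'A. Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.
\bibitem{Wiebking} D. Wiebking. Graph isomorphism in quasipolynomial time parameterized by treewidth. In \emph{ICALP 2020}, 103:1--103:16.
\end{thebibliography}

\appendix
\section{Permutation-group ingredients}\label{app:groups}

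\subsection{Chains of cuts}

Put $S=\Alt(8)$, and let $v_p$ denote the exponent of the prime $p$. For $M\le G$, write $\sigma(G:M)$ for the value of $\sigma$ at the point $M$ in the action on cosets. Thus $\sigma(G,u)=\sigma(G:G_u)$. A pair $(H,N)$ with $H/N\cong S$ is a cut for $M$ exactly when $N$ contains $\core_H(H\cap M)$, the largest normal subgroup of $H$ inside $M$.

\begin{lemma}\label{lem:rules}
Let $M\le L\le G$.
\begin{enumerate}[label=(\roman*)]
\item If $K\triangleleft G$ and $K\le M$, then $\sigma(G:M)=\sigma(G/K:M/K)$.
\item $\sigma(G:L)\le\sigma(G:M)\le\sigma(G:L)+\sigma(L:M)$.
\item $\sigma(G:M)\le v_p(|G|)$ for $p\in\{3,5\}$, and $\sigma(G:M)=0$ if $G$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cut has $H\cap K\le N$. So cuts map to cuts in $G/K$, and full preimages of cuts are cuts. This gives~(i). Part~(iii) holds because $S$ is not solvable and $15$ divides $|S|$. A cut for $L$ is also a cut for $M$, which gives the first inequality in~(ii).

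For the second, let $(H,N)$ be a cut for $M$ but not for $L$, with quotient map $\psi\colon H\to S$. Then $K=\core_H(H\cap L)$ maps onto $S$, and hence so does $H\cap L$. We claim that $X=\core_{H\cap L}(H\cap M)$ lies in $N$. If not, Lemma~\ref{lem:intersect} in $H\cap L$ shows that $K\cap X$ maps onto $S$. Its $H$-conjugates are normal in $K$ and map onto $S$. By the same lemma in $K$, so does their intersection. But this intersection is normal in $H$ and lies in $M$, so it lies in $N$, a contradiction.

Thus $(H\cap L,N\cap L)$ is a cut for $M$ inside $L$. Every chain of cuts for $M$ therefore splits into a chain for $L$ in $G$ and a chain that gives cuts for $M$ in $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
The first sentence is Lemma~\ref{lem:rules}(i). For part~(ii), let $L$ be the stabilizer of the block containing $u$. Lemma~\ref{lem:rules} and passage to subgroups give
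\[
 \sigma(G:G_u)\ge\sigma(G:L)\ge\sigma(\Alt(m):\Alt(m-1)).
\]
Also $\sigma(\Sym(m):\Alt(m))=0$, so
\[
 \sigma(\Sym(m):\Sym(m-1))\le\sigma(\Sym(m):\Alt(m-1))\le\sigma(\Alt(m):\Alt(m-1)).
\]

For part~(i), write $n=[G:M]$. There are no cuts if $n=1$. For $n\ge2$ we prove
\[
 \sigma(G:M)\le4(\log n-1),
\]
by induction on $n$ and then on $|G|$. We may assume that $G$ acts faithfully on the cosets. If $n\le4$, then $G$ is solvable, so let $n\ge5$. If $M<L<G$ for some $L$, apply Lemma~\ref{lem:rules}(ii) and induction. If a longest chain of cuts starts in a proper subgroup, apply induction to that subgroup. So we may assume that $G$ is primitive and maps onto $S$. Then either $G$ is affine, or its socle is a product of isomorphic nonabelian simple groups \cite[Section~4.3]{DM}.

\emph{Affine case.} Here $G\le\AGL_m(\ell)$ and $n=\ell^m$ for a prime $\ell$. Choose $p\in\{3,5\}$ with $p\ne\ell$. Let $e$ be the order of $\ell$ modulo $p$, and put $j=\lfloor m/e\rfloor$. The order formula for $\GL_m(\ell)$ and lifting the exponent give
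\[
 \sigma(G:M)\le v_p(|\GL_m(\ell)|)=j\,v_p(\ell^e-1)+v_p(j!)\le2\log n\le4(\log n-1).
\]

\emph{Nonabelian socle.} Let $E=T_1\times\dots\times T_r$ be the socle, with each $T_i\cong T$. It is transitive and has trivial centralizer. Let $G_0$ be the kernel of the action of $G$ on the $r$ factors. Then $G_0/E$ embeds in $\Out(T)^r$, so it is solvable by Schreier's conjecture. Apply Lemma~\ref{lem:rules} along $E\cap M\le E\le G_0\le G$ to get
\[
 \sigma(G:M)\le v_3(r!)+\sigma(E:E\cap M).
\]
Starting from $E\cap M$, adjoin the factors $T_i$ one at a time, skipping any factor that is already contained. This reaches $E$ in $s$ strict steps. The product of the $s$ adjoined factors is transitive. The product of the other factors centralizes it and is therefore semiregular. Hence $|T|^{r-s}\le n\le|T|^s$, and $r\le2s$.

If $s\ge2$, each step has index smaller than $n$. Induction and Lemma~\ref{lem:rules}(ii) give $\sigma(E:E\cap M)\le4(\log n-s)$. Since $v_3(r!)\le r/2\le s$, the total is at most $4\log n-3s\le4(\log n-1)$.

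If $s=1$, then $r\le2$ and $G/E$ is solvable. As $G$ maps onto $S$, so does $E$, and $T\cong S$. Then $|E|\le|S|^2$, so a chain in $E$ has at most two cuts. Thus $\sigma(G:M)\le2\le4(\log n-1)$.
\end{proof}

\subsection{Three-cycles of blocks}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
We may assume $G\le\Sym(U)$. We first show:
\begin{quote}
$(*)$ For every set $T$ of at least $m+4$ blocks, the elements of $G$ that fix all other blocks pointwise induce at least $\Alt(T)$ on $T$.
\end{quote}
Let $A$ be the preimage of the alternating group supported on $T$. Its kernel on a block outside $T$ is normal and has index at most $m!<|\Alt(T)|$, so it acts nontrivially on $T$. Lemma~\ref{lem:intersect} gives~$(*)$.

Call an element \emph{clean} if it has order three, permutes three blocks cyclically, and fixes every other point. Take two sets of $m+4$ blocks that share only $B_0$. By~$(*)$, there are elements $g$ and $h$, one supported on each set, that both move the block $B_0$. Let $\tau$ exchange $\beta$ and $\beta^h$ for every $\beta\in B_0$. The permutations $h$ and $\tau$ agree on the support of $g$, so
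\[
 g^{-1}h^{-1}gh=(g^{-1}\tau g)\,\tau .
\]
The first factor on the right exchanges $\beta^g$ and $\beta^h$ for every $\beta\in B_0$. So this commutator is clean. After conjugating, we have a clean $c\in G$ that cycles $B_0\to B_i\to B_j$ for some $j$.

For $a=1,2,3$, the conjugate $c_a=g_a^{-1}cg_a$ is clean and sends $\beta\in B_0$ to $\beta^{cg_a}$. By~$(*)$, we may multiply $g_a$ on the right by an element that fixes $B_0$ and $B_i^{g_a}$ pointwise and sends $B_j^{g_a}$ to any other block. This does not change $g_a$ on $B_0\cup B_i$. So we may assume that any two of $c_1,c_2,c_3$ have only the block $B_0$ in common.

Identify each of the other six blocks with $B_0$ along the cycle that moves it. In these coordinates, $c_1,c_2,c_3$ permute the seven blocks and do nothing inside them. Three $3$-cycles on seven points that meet in one common point generate $\Alt(7)$. So $G$ contains the element that, in these coordinates, cycles $B_i^{g_1},B_i^{g_2},B_i^{g_3}$ and fixes everything else. It is the product of the cycles $(u^{g_1},u^{g_2},u^{g_3})$, where $u=\beta^c$ runs through $B_i$.
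\end{proof}

\end{document}
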